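\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.2in,letterpaper]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{introtheorem*}{Main Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{chunk}[theorem]{}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setting}[theorem]{Setting}
\numberwithin{equation}{theorem}

\newcommand{\kk}{{\sf k}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\bsf}{{\boldsymbol f}}
\newcommand{\bsg}{{\boldsymbol g}}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\dd}{\partial}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Po}{P}
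\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}

\title[Rings defined by $r$ general forms]{Rational Poincar\'e series over rings\\ defined by $r$ general forms in $n$ variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be defined by $r$ general forms of degrees at most $d$ in $n$ variables over a field of characteristic zero. We prove that $R$ is generalized Golod as soon as the forms have only Koszul syzygies in degrees below $2d$. All finitely generated $R$-modules then have rational Poincar\'e series with a common denominator, and the Yoneda algebra of $R$ is finitely generated. Nothing else about the Hilbert function is needed, so the result reaches well beyond the known cases of Fr\"oberg's conjecture. It applies to every ring defined by general quadrics with $R_3\ne0$. More generally, for forms of a single degree $d$, with $d\le 3$ or $n$ large, we obtain rationality for every $r$, except possibly when the top degree of $R$ is exactly $2d-2$.
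\end{abstract}
\maketitle

\section{Introduction}

Minimal free resolutions over a singular graded algebra are usually infinite, and a basic question is whether their Betti numbers satisfy a linear recurrence. Two classical families of rings behave as well as possible in this respect: complete intersections and Golod rings. They are {\it good} in the sense of Roos \cite{Roos}, meaning that the Poincar\'e series of all finitely generated modules are rational and share a denominator. Both families consist of {\it generalized Golod} rings, all of which are good; see \cite{Av94}. On the other hand, Anick \cite{An82} showed that the Poincar\'e series of the residue field can be irrational. McCullough and Peeva \cite{MP} ask which of the two behaviors is the generic one. In this paper we consider their problem for quotients $R$ of a polynomial ring in $n$ variables by $r$ general forms.

The problem has mostly been studied for rings with a prescribed socle. Rossi and \c{S}ega \cite{RS} proved that compressed Gorenstein rings are good unless the socle degree is $3$, and Kustin, \c{S}ega and Vraciu \cite{KSV} extended this to a class of compressed rings of odd top degree. For general forms, answers are known at the two ends of the range of $r$. If $r\le n$, then $R$ is a complete intersection. If the forms have degree $d$ and are so numerous that $R_{2d-2}=0$, then $R$ is Golod; see for example \cite{HH}. Fr\"oberg and L\"ofwall \cite[Theorem 7.1]{FL} showed that $r>n$ generic quadrics define a Koszul algebra exactly when $r\ge n(n+2)/4$. Recently, Diethorn, G\"unt\"urk\"un, Hardesty, Mete, \c{S}ega, Sobieska and Veliche \cite{DG} proved that $n+1$ general quadrics define a good ring. Limbu, \c{S}ega and Vraciu \cite{LSV} have since studied the maximal shifts of the residue field over rings defined by general forms.

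The rationality results above all concern rings whose Hilbert function is known. For $r\ge n+2$ this function is the subject of Fr\"oberg's conjecture \cite{Fr}, which is open even for quadrics. We show that rationality can be established without it. The only input is the absence of unexpected syzygies below twice the degree of the generators.

To state the results, let $N(d)$ be an integer such that Fr\"oberg's conjecture for forms of degree $d$ holds through degree $2d-1$ whenever $n\ge N(d)$. By work of Hochster and Laksov \cite{HL} and of Boij, Dannetun and Lundqvist \cite{BDL}, such an integer exists, and one can take $N(2)=N(3)=1$. We call a quotient {\it general} when its Hilbert function is as small as possible; see Definition \ref{d:general}.

\begin{introtheorem*}
Let $\kk$ be a field of characteristic zero and $Q=\kk[x_1,\dots,x_n]$. Let $R$ be a general quotient of $Q$ defined by forms $f_1,\dots,f_r$ of degrees $2\le d_1\le\dots\le d_r=d$.
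\begin{enumerate}[\rm (A)]
\item If every syzygy of $f_1,\dots,f_r$ of degree less than $2d$ is a Koszul syzygy, then:
\begin{enumerate}[\quad$(1)$]
\item $R$ is generalized Golod of level at most $2$.
\item There is a polynomial $b(t)\in\BZ[t]$ such that
\[
\Po^R_\kk(t)=\frac{(1+t)^n}{b(t)}\qquad\text{and}\qquad b(t)\Po^R_M(t)\in\BZ[t]
\]
for every finitely generated $R$-module $M$.
\item The $\kk$-algebra $\Ext_R(\kk,\kk)$ is finitely generated.
\end{enumerate}
\medskip
\item The hypothesis of {\rm (A)} holds in each of the following cases:
\begin{enumerate}[\quad$(1)$]
\item $d_1=d$ and $r\le (n+1)(n+2)/6$.
\item $d_1=d$, $n\ge N(d)$ and $r\le \dim_\kk Q_{2d-1}/\dim_\kk Q_{d-1}$.
\item $r\le\binom{m}{d_1}$, where $m=\lfloor n/(2d-2)\rfloor$.
\end{enumerate}
\medskip
\item If $d_1=d$ and $n\ge N(d)$, then {\rm (A.2)} and {\rm (A.3)} hold for every $r$, except possibly when $R_{2d-2}\ne0=R_{2d-1}$.
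\end{enumerate}
\end{introtheorem*}

Part (A) is proved in Corollary \ref{c:A}, and (B.2) and (C) in Corollary \ref{c:C}. Statements (B.1) and (B.3) are Propositions \ref{p:equal} and \ref{p:mixed}. For quadrics, the theorem says that $R$ is good whenever $R_3\ne 0$. This extends the range $r\le n+1$ to $r\le(n+1)(n+2)/6$.

The starting point is the method of \cite{DG}. There, $R$ is compared with the complete intersection $P$ defined by $n$ of the quadrics, and a trivial Massey operation is built on the DG algebra that computes $\Tor^P(R,\kk)$. The required products vanish for degree reasons, which come from a computation of the regularity of $R$ over $P$. We replace $P$ by the Koszul complex on all $r$ forms. No regularity computation is available here, and two observations take its place. First, all homology in positive degrees is represented by cycles whose coefficients lie in the ideal generated by the entries of the syzygies (Proposition \ref{p:cycles}). This is a relative version of the description of Koszul cycles by Jacobians that Herzog and Huneke use in \cite{HH}. Second, for general forms these entries are annihilated in $R$ by all forms of degree $d$ (Lemma \ref{l:ann}). If the entries themselves have degree at least $d$, the cycles therefore multiply to zero. The passage from such cycles to Poincar\'e series is classical, and is carried out in the Appendix.

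We do not settle every case. The rings of top degree $2d-2$ excluded in (C) remain undecided, and some of them do not satisfy (A.1); see Remark \ref{r:sharp}. When $n<N(d)$, or when the degrees differ, the full range of the method depends on unproved cases of Fr\"oberg's conjecture; see Corollary \ref{c:Froberg}. Also, unlike \cite{DG}, we do not express $b(t)$ in terms of the Hilbert series.

\section{Preliminaries}

In this section we fix notation, define general quotients, and introduce the DG algebras on which we work.

Complexes of graded modules have a homological degree and an internal degree, and $|y|$ denotes the homological degree of $y$. The Hilbert series of a graded module $M$ is written $\Hilb_M(t)$. For a finitely generated module $M$ over a standard graded $\kk$-algebra $R$, we set
\[
\Po^R_M(t)=\sum_{i\ge0}\dim_\kk\Tor^R_i(M,\kk)\,t^i.
\]

\begin{setting}\label{s:1}
Let $\kk$ be a field of characteristic zero and $Q=\kk[x_1,\dots,x_n]$. Fix integers $2\le d_1\le\dots\le d_r$ and set $\mathbb A=Q_{d_1}\times\dots\times Q_{d_r}$. For $\bsf=(f_1,\dots,f_r)\in\mathbb A$ we set
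\[
I=(f_1,\dots,f_r),\qquad R=Q/I,\qquad \m=R_{\ge1}.
\]
A {\it syzygy} of $\bsf$ is an element $(a_1,\dots,a_r)\in Q^r$ with $\sum a_if_i=0$. It has degree $j$ if $a_i\in Q_{j-d_i}$ for all $i$. It is a {\it Koszul syzygy} if it is a boundary in the Koszul complex on $\bsf$, in which case all $a_i$ lie in $I$. The least degree of a non-Koszul syzygy is
\[
\sigma(\bsf)=\inf\{j\mid \HH_1(\bsf;Q)_j\neq0\},
\]
with $\inf\emptyset=\infty$.
\end{setting}

\begin{definition}\label{d:general}
We say that $\bsf$ is {\it general}, or that $R$ is a {\it general quotient} of $Q$, if $\dim_\kk R_j\le\dim_\kk(Q/(\bsg))_j$ for all $j$ and all $\bsg\in\mathbb A$.
\end{definition}

This holds for all $\bsf$ in a nonempty Zariski open subset of $\mathbb A$. Indeed, for each fixed $j$ the condition defines a nonempty open set. If $r\le n$, then regular sequences form a dense open set with constant Hilbert function, so they are general. If $r>n$, then only finitely many degrees $j$ matter on the open set where $f_1,\dots,f_n$ is a regular sequence.

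The next lemma is standard.

\begin{lemma}\label{l:sigma}
In Setting \ref{s:1}, the power series
\[
\Hilb_R(t)-\frac{\prod_{i=1}^r(1-t^{d_i})}{(1-t)^n}
\]
has order $\sigma(\bsf)$, and if it is nonzero then its first nonzero coefficient is positive. In particular, if $\bsf$ is general, then $\sigma(\bsf)\ge\sigma(\bsg)$ for all $\bsg\in\mathbb A$.
\end{lemma}

\begin{proof}
Set $R^{(i)}=Q/(f_1,\dots,f_i)$, $A^{(i)}=(0:_{R^{(i-1)}}f_i)(-d_i)$ and $H^{(i)}=\HH_1(f_1,\dots,f_i;Q)$. The exact sequences
\[
0\to H^{(i-1)}/f_iH^{(i-1)}\to H^{(i)}\to A^{(i)}\to0
\]
show that $\sigma(\bsf)$ is the least degree in which some $A^{(i)}$ is nonzero. We also have $\Hilb_{R^{(i)}}=(1-t^{d_i})\Hilb_{R^{(i-1)}}+\Hilb_{A^{(i)}}$. The series in the statement is thus equal to $\sum_i\Hilb_{A^{(i)}}(t)\prod_{l>i}(1-t^{d_l})$, which proves the first assertion. If $\sigma(\bsg)>\sigma(\bsf)$, it follows that $R$ is larger than $Q/(\bsg)$ in degree $\sigma(\bsf)$, so $\bsf$ is not general.
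\end{proof}

\begin{chunk}\label{low}
For each $d\ge2$ there is an integer $N(d)$ such that, if $n\ge N(d)$ and $R$ is a general quotient defined by $r$ forms of degree $d$, then
\[
\dim_\kk R_j=\max\{\dim_\kk Q_j-r\dim_\kk Q_{j-d},\,0\}\qquad\text{for all } j\le 2d-1.
\]
This is \cite[Theorem 2]{BDL}. We take $N(2)=1$ by \cite{HL} and $N(3)=1$ by \cite[Theorem 1]{BDL}.
\end{chunk}

\begin{chunk}\label{tate}
For $0\le p\le r$, consider the {\it Tate complex}
\[
Y^{[p]}=R[T_1,\dots,T_n,S_1,\dots,S_p],\qquad \dd T_j=x_j,\qquad \dd S_i=-\sum_{j=1}^n\frac{\dd f_i}{\dd x_j}T_j.
\]
Here $T_j$ is an exterior variable of homological and internal degree $1$, and $S_i$ is a polynomial variable of homological degree $2$ and internal degree $d_i$. By Euler's formula, $Y^{[p]}$ is a DG algebra. Multiplication by $x_j$ is null-homotopic on it, so each $\HH_i(Y^{[p]})$ is a finite-dimensional $\kk$-vector space. When $f_1,\dots,f_n$ is a regular sequence, $Y^{[n]}$ is the DG algebra used in \cite{DG}.

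If $\bsf$ minimally generates $I$, then the classes of the cycles $\dd S_i$ form a basis of $\HH_1(Y^{[0]})$. Thus $Y^{[r]}$ is the subalgebra of the acyclic closure of $\kk$ over $R$ generated by the variables of degree at most $2$. The ring $R$ is {\it generalized Golod of level at most $2$} if this subalgebra admits a trivial Massey operation; see \cite{Av94}.
\end{chunk}

\begin{definition}\label{d:G}
We say that $\bsf$ satisfies $(\mathrm G_p)$ if $\HH_{\ge1}(Y^{[p]})$ has a $\kk$-basis represented by homogeneous cycles $z_\lambda\in\m Y^{[p]}$ such that $z_\lambda z_\mu=0$ for all $\lambda$ and $\mu$.
\end{definition}

In this case, sending each $[z_\lambda]$ to $z_\lambda$ and each longer tuple of basis elements to $0$ defines a trivial Massey operation on $Y^{[p]}$.

\section{Cycles in the Tate complex}

In this section we work in Setting \ref{s:1} with arbitrary forms, and we fix $p$ with $0\le p\le r$. The main result, Theorem \ref{t:criterion}, is a criterion for $(\mathrm G_p)$ in terms of the syzygies of $\bsf$. We begin by presenting $Y^{[p]}$ as a quotient of an algebra of differential forms.

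\begin{chunk}\label{derham}
Let $K=Q[e_1,\dots,e_p]$ be the Koszul complex on $f_1,\dots,f_p$, where $e_i$ is an exterior variable of homological degree $1$ and internal degree $d_i$. With $T_j$ and $S_i$ as in \ref{tate}, set
\[
\Omega=K[T_1,\dots,T_n,S_1,\dots,S_p].
\]
This is the free graded-commutative $\kk$-algebra on the variables $x_j,e_i,T_j,S_i$. Define $\kk$-linear derivations $D$ and $\dd$ of $\Omega$, of homological degrees $1$ and $-1$, by
\begin{align*}
Dx_j&=T_j,& De_i&=S_i,& DT_j&=0,& DS_i&=0,\\
\dd x_j&=0,& \dd e_i&=f_i,& \dd T_j&=x_j,& \dd S_i&=d_ie_i-Df_i.
\end{align*}
Both preserve internal degrees. The maps $D^2$, $\dd^2$ and $\dd D+D\dd$ are derivations, so they can be computed on the variables. Euler's formula gives $\dd Df_i=d_if_i$, and we obtain $D^2=0=\dd^2$ and
\begin{equation}\label{e:cartan}
(\dd D+D\dd)(\omega)=j\omega\qquad\text{for all $\omega\in\Omega$ of internal degree $j$.}
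\end{equation}
We regard $\Omega$ as a DG algebra with differential $\dd$. Setting $I$ and all $e_i$ equal to zero gives a surjection of DG algebras
\[
\pi\colon\Omega\to R\otimes_K\Omega=Y^{[p]}.
\]
\end{chunk}

\begin{proposition}\label{p:cycles}
Let $\cC$ be the ideal of $Y^{[p]}$ generated by the following elements:
\begin{enumerate}[\quad\rm(i)]
\item $\sum_{i=1}^pa_iS_i$, where $(a_1,\dots,a_r)$ is a syzygy of $\bsf$;
\item $\pi(Df_l)=\sum_{j=1}^n\frac{\dd f_l}{\dd x_j}T_j$, where $p<l\le r$.
\end{enumerate}
Then every class in $\HH_{\ge1}(Y^{[p]})$ is represented by a cycle in $\cC$.
\end{proposition}

\begin{proof}
Define $L\subseteq K$ by
\[
L_0=(f_{p+1},\dots,f_r),\qquad L_1=\{u\in K_1\mid \dd u\in L_0\},\qquad L_i=K_i\quad\text{for } i\ge2.
\]
This is a DG ideal of $K$. The kernel of the surjection $K/L\to R$ is the complex
\begin{equation}\label{e:acyclic}
0\to K_1/L_1\to I/L_0\to0,
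\end{equation}
which is exact. Filter $\Omega$ by the free $K$-submodules spanned by the monomials in the $T_j$ and $S_i$ of homological degree at most $q$, for $q\ge0$. These are subcomplexes, and the successive quotients are direct sums of shifts of $K$. Hence the kernel of
\[
\Omega/L\Omega=(K/L)\otimes_K\Omega\longrightarrow R\otimes_K\Omega=Y^{[p]}
\]
has a filtration whose quotients are direct sums of shifts of \eqref{e:acyclic}. This map is therefore a quasi-isomorphism.

Consider a class in $\HH_i(Y^{[p]})_j$ with $i\ge1$. We may assume $j\ge1$, because all variables have positive internal degree. By the preceding paragraph, the class is represented by $\pi(\omega)$ for some $\omega\in\Omega$ of internal degree $j$ with $\dd\omega\in L\Omega$. By \eqref{e:cartan},
\[
j\,\pi(\omega)=\dd\pi(D\omega)+\pi(D\dd\omega).
\]
Since $\kk$ has characteristic zero, the class is also represented by $\frac1j\pi(D\dd\omega)$. The Leibniz rule gives $D(L\Omega)\subseteq L\Omega+(DL)\Omega$, and we have $\pi(L)=0$. It thus suffices to prove $\pi(DL)\subseteq\cC$.

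For $g\in Q$ and $l>p$ we have $\pi(D(gf_l))=g\,\pi(Df_l)\in\cC$, which handles $L_0$. An element of $L_1$ has the form $u=\sum_{i\le p}a_ie_i$, where $a_1,\dots,a_p$ are the first $p$ entries of a syzygy of $\bsf$. Then
\[
\pi(Du)=\pi\Big(\sum_{i\le p}(Da_i)e_i+\sum_{i\le p}a_iS_i\Big)=\sum_{i\le p}a_iS_i\in\cC.
\]
Finally, if $u\in K_{\ge2}$, then each term of $Du$ is divisible by some $e_i$, so $\pi(Du)=0$.
\end{proof}

\begin{theorem}\label{t:criterion}
Let $\fa\subseteq R$ be the ideal generated by the images of the entries $a_1,\dots,a_p$ of all syzygies $(a_1,\dots,a_r)$ of $\bsf$. Assume that the following hold in $R$:
\begin{enumerate}[\quad\rm(a)]
\item $\fa^2=0$;
\item $\fa\cdot\dd f_l/\dd x_j=0$ for all $l>p$ and all $j$;
\item the $2\times2$ minors of the Jacobian matrix of $f_{p+1},\dots,f_r$ are zero.
\end{enumerate}
Then $\bsf$ satisfies $(\mathrm G_p)$.
\end{theorem}

\begin{proof}
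The three conditions imply that the product of any two generators of $\cC$ is zero, so $\cC^2=0$. The ideal $\fa$ is homogeneous and proper by (a), hence $\fa\subseteq\m$. The partial derivatives of $f_l$ lie in $\m$ because $d_l\ge2$. Thus $\cC\subseteq\m Y^{[p]}$. By Proposition \ref{p:cycles}, we can choose the cycles $z_\lambda$ in $\cC$.
\end{proof}

For $p=0$, the theorem recovers the criterion of Herzog and Huneke \cite{HH} for $R$ to be Golod. The opposite case $p=r$ is the one we need most.

\begin{corollary}\label{c:criterion}
If the product of any two entries of syzygies of $\bsf$ lies in $I$, then $\bsf$ satisfies $(\mathrm G_r)$ and $R$ is generalized Golod of level at most $2$.
\end{corollary}

\begin{proof}
For $p=r$, condition (a) is the hypothesis, while (b) and (c) are empty. Since $\fa\subseteq\m$, the forms $\bsf$ minimally generate $I$. Now apply \ref{tate} and the observation after Definition \ref{d:G}.
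\end{proof}

\section{Poincar\'e series in the general case}

In this section we verify the hypotheses of Theorem \ref{t:criterion} for general forms and derive parts (A) and (C) of the Main Theorem. Generality enters through the next lemma. Its proof is the usual computation of the tangent space to a locus of matrices of bounded rank.

\begin{lemma}\label{l:ann}
If $\bsf$ is general and $a=(a_1,\dots,a_r)$ is a syzygy of $\bsf$, then $a_iQ_{\ge d_i}\subseteq I$ for all $i$.
\end{lemma}

\begin{proof}
We may assume that $a$ is homogeneous, of degree $j$. For $\bsg\in\mathbb A$ define
\[
\varphi_\bsg\colon\bigoplus_{i=1}^rQ_{j-d_i}\to Q_j,\qquad (c_1,\dots,c_r)\mapsto\sum_ic_ig_i.
\]
By Definition \ref{d:general}, the rank $\rho$ of $\varphi_\bsf$ is the largest rank of any $\varphi_\bsg$. Choose $v_1,\dots,v_\rho$ whose images under $\varphi_\bsf$ form a basis of $I_j$.

Suppose that $\varphi_\bsg(a)\notin I_j$ for some $\bsg$. The vectors
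\[
\varphi_{\bsf+\varepsilon\bsg}(v_1),\ \dots,\ \varphi_{\bsf+\varepsilon\bsg}(v_\rho),\ \varphi_\bsg(a)
\]
are linearly independent for $\varepsilon=0$, and hence for some nonzero $\varepsilon\in\kk$. As $\varphi_{\bsf+\varepsilon\bsg}(a)=\varepsilon\varphi_\bsg(a)$, the map $\varphi_{\bsf+\varepsilon\bsg}$ has rank greater than $\rho$, a contradiction. Thus $\sum a_ig_i\in I$ for all $\bsg\in\mathbb A$. Taking $\bsg$ with a single nonzero entry gives $a_iQ_{d_i}\subseteq I$.
\end{proof}

\begin{theorem}\label{t:general}
In Setting \ref{s:1}, assume that $\bsf$ is general, and let $p$ be the number of indices $i$ with $2d_i\le\sigma(\bsf)$. Assume that $p\ge r-1$, or else that $R_{d_{p+1}+d_{p+2}-2}=0$. Then $\bsf$ satisfies $(\mathrm G_p)$, and $R$ has properties {\rm (A.2)} and {\rm (A.3)} with
\[
b(t)=(1-t^2)^p\Big(1-\sum_{i\ge1}\dim_\kk\HH_i(Y^{[p]})\,t^{i+1}\Big).
\]
\end{theorem}

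\begin{proof}
We check the three conditions of Theorem \ref{t:criterion}. The remaining assertions then follow from Proposition \ref{p:appendix} in the Appendix.

(a): Let $a$ and $a'$ be homogeneous syzygies and let $i,l\le p$. If $a$ has degree less than $\sigma(\bsf)$, then it is a Koszul syzygy and $a_i\in I$. Otherwise,
\[
\deg a_i\ge\sigma(\bsf)-d_i\ge d_l,
\]
by the choice of $p$. Lemma \ref{l:ann}, applied to $a'$, then gives $a_ia'_l\in a'_lQ_{\ge d_l}\subseteq I$.

(b): If $i\le p<l$, then $2d_i\le\sigma(\bsf)<2d_l$. The partial derivatives of $f_l$ therefore have degree $d_l-1\ge d_i$, and Lemma \ref{l:ann} applies again.

(c): If $p\ge r-1$, there are no minors to consider. Otherwise they have degree at least $d_{p+1}+d_{p+2}-2$, and so they vanish in $R$.
\end{proof}

\begin{corollary}\label{c:A}
If $\bsf$ is general and $\sigma(\bsf)\ge2d_r$, then $R$ has properties {\rm (A.1)}, {\rm (A.2)} and {\rm (A.3)}. The last two already hold if $r\ge 2$ and $\sigma(\bsf)\ge2d_{r-1}$.
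\end{corollary}

\begin{proof}
In both cases $p\ge r-1$, so Theorem \ref{t:general} applies. In the first case $p=r$, and part (a) of its proof verifies the hypothesis of Corollary \ref{c:criterion}.
\end{proof}

\begin{corollary}\label{c:C}
Let $R$ be a general quotient defined by $r$ forms of degree $d$, with $n\ge N(d)$.
\begin{enumerate}[\quad$(1)$]
\item If $r\dim_\kk Q_{d-1}\le\dim_\kk Q_{2d-1}$, and in particular if $R_{2d-1}\ne0$, then $\sigma(\bsf)\ge2d$.
\item Properties {\rm (A.2)} and {\rm (A.3)} hold, except possibly when $R_{2d-2}\ne0=R_{2d-1}$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1): By \ref{low}, the condition $R_{2d-1}\neq 0$ implies the inequality, and the inequality implies that the multiplication map $Q_{d-1}^r\to Q_{2d-1}$ is injective. So there is no nonzero syzygy of degree $2d-1$, and therefore none of smaller degree.

(2): If $R_{2d-1}\ne0$, use (1) and Corollary \ref{c:A}. If $R_{2d-2}=0$, use Theorem \ref{t:general}.
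\end{proof}

Fr\"oberg's conjecture predicts that $\Hilb_R(t)$ is obtained by truncating the power series $\prod_i(1-t^{d_i})/(1-t)^n$ at its first nonpositive coefficient. Whenever it holds, the last corollary extends to arbitrary degrees.

\begin{corollary}\label{c:Froberg}
Let $R$ be a general quotient whose Hilbert series is the one predicted by Fr\"oberg. Then {\rm (A.2)} and {\rm (A.3)} hold, except possibly when $R$ is Artinian of top degree $s$ and at least two of the $d_i$ are equal to $s/2+1$.
\end{corollary}

\begin{proof}
Set $\sigma=\sigma(\bsf)$ and assume that Theorem \ref{t:general} does not apply. Then $p\le r-2$, so $\sigma$ is finite, and $R_{d_{p+1}+d_{p+2}-2}\ne0$. The two series compared in Lemma \ref{l:sigma} agree before the point of truncation, hence $R_\sigma=0$. It follows that $d_{p+1}+d_{p+2}\le\sigma+1$. On the other hand, $2d_{p+2}\ge2d_{p+1}\ge\sigma+1$. Thus $d_{p+1}=d_{p+2}=(\sigma+1)/2$ and $s=\sigma-1$.
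\end{proof}

\begin{remark}\label{r:sharp}
The exceptional case cannot be removed by the present method. Let $n\ge4$ and take $r$ quadrics with algebraically independent coefficients, where $n(n+2)/4\le r\le\binom n2$. By \ref{low}, we have $\Hilb_R(t)=1+nt+ht^2$ with $h=\binom{n+1}2-r\ge n$. The ring $R$ is Koszul by \cite[Theorem 7.1]{FL}. If $(\mathrm G_p)$ held for some $p$, then Proposition \ref{p:appendix} would give
\[
(1+t)^n(1-nt+ht^2)=b(t)\le1\qquad\text{for } 0\le t<1.
\]
This fails near $t=1$. A trivial Massey operation on $Y^{[r]}$ yields the same formula for $\Po^R_\kk(t)$, see \cite{Gu72,Av94}, so (A.1) fails as well.

For quadrics with algebraically independent coefficients, the rationality of $\Po^R_\kk(t)$ itself is left open here only for $(n+1)(n+2)/6<r<n(n+2)/4$. In that range $R_3=0$, and by L\"ofwall's formula \cite[Theorem 2.3]{Lo} rationality would follow from the conjecture of Fr\"oberg and L\"ofwall on generic Lie superalgebras; see \cite[Conjecture 7.6]{FL} and \cite{FL25}.
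\end{remark}

\section{Bounds on the degree of the first non-Koszul syzygy}

In this section we prove (B.1) and (B.3). By Lemma \ref{l:sigma}, it is enough in each case to find one sequence $\bsg\in\mathbb A$ with $\sigma(\bsg)\ge2d$. For equal degrees we use powers of linear forms, and we first recall three facts about fat points.

\begin{chunk}\label{fat}
Let $P_1,\dots,P_r$ be general points of $\mathbb P^{n-1}$, where $n,r\ge2$. Let $\ell_i\in Q_1$ be a linear form whose coefficients are the coordinates of $P_i$.
\begin{enumerate}[\quad$(1)$]
\item The forms $\ell_1^d,\dots,\ell_r^d$ have no nonzero syzygy of degree $2d-1$ if and only if the points $P_i$, taken with multiplicity $d$, impose independent conditions on forms of degree $2d-1$; see \cite{EI}.
\item If $rn\le\binom{n+2}3$ and $(n,r)\ne(5,7)$, then the points, taken with multiplicity $2$, impose independent conditions on cubics; see \cite{AH}.
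\item The points, taken with multiplicity $d$, impose independent conditions on forms of any degree at least $\max\{2d-1,\lfloor(rd+n-3)/(n-1)\rfloor\}$; see \cite[Theorem 6]{CTV}.
\end{enumerate}
\end{chunk}

\begin{proposition}\label{p:equal}
If $\bsf$ consists of $r\le(n+1)(n+2)/6$ general forms of degree $d\ge2$, then $\sigma(\bsf)\ge2d$.
\end{proposition}

\begin{proof}
We may assume $r>n$, which forces $n\ge4$. By Corollary \ref{c:C}(1) we may also assume $d\ge3$. We verify the condition on fat points in \ref{fat}(1). If $(n,r)=(5,7)$, it follows from \ref{fat}(3), since $7d+2<8d$. Assume now $(n,r)\ne(5,7)$.

Fix $i$ and choose affine coordinates $y_1,\dots,y_{n-1}$ centered at $P_i$. By \ref{fat}(2), each $1$-jet at $P_i$ is the jet of a cubic that is singular at the other points. It is also the jet of a quadric that vanishes at the other points. Indeed, the quadrics singular at $P_i$ form a space of dimension $\binom n2$, and the hypothesis implies $r-1\le\binom n2$. The other $r-1$ general points therefore impose independent conditions on that space.

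Let $y^\alpha$ be a monomial of degree at most $d-1$. Write $y^\alpha=u_1\cdots u_{d-1}$, with each factor in $\{1,y_1,\dots,y_{n-1}\}$. Choose a cubic as above with $1$-jet $u_1$, and quadrics as above with $1$-jets $u_2,\dots,u_{d-1}$. Their product has degree $3+2(d-2)=2d-1$. It vanishes to order at least $d$ at each $P_l$ with $l\ne i$, and its term of lowest order at $P_i$ is $y^\alpha$. As $\alpha$ and $i$ vary, these products span the direct sum of the spaces of $(d-1)$-jets at $P_1,\dots,P_r$, as required.
\end{proof}

For unequal degrees we use sums of forms in disjoint sets of variables. Let $A=\kk[Z_1,\dots,Z_r]$ with $\deg Z_i=d_i\ge2$. On a tensor product over $\kk$ of $A$-modules, let $Z_i$ act as the sum of its actions on the factors. The proof of the next lemma is a Laplacian computation of the kind used by Kostant \cite{Ko} for Lie algebra homology.

\begin{lemma}\label{l:U}
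Set $U=A/(Z_1,\dots,Z_r)^2$. For all $c\ge0$, the module $\HH_1(Z_1,\dots,Z_r;U^{\otimes c})$ is zero in internal degrees less than $c+2$.
\end{lemma}

\begin{proof}
The complex is defined over $\mathbb Q$, so we may work over $\mathbb R$. The space $U$ has the basis $u_0=1$, $u_i=Z_i$, and we declare the induced basis of $U^{\otimes c}$ orthonormal. Let $V_s$ be the span of the basis tensors with exactly $s$ factors different from $u_0$. Since $Z_iV_s\subseteq V_{s+1}$, the first homology is spanned by classes of cycles $v=(v_1,\dots,v_r)\in V_s^r$ that are orthogonal to all boundaries. The space $V_s^r$ lies in internal degrees at least $2(s+1)$ of the Koszul complex. It therefore suffices to prove that $v=0$ when $2s<c$.

The two conditions on $v$ read
\[
\sum_iZ_iv_i=0\qquad\text{and}\qquad Z_l^*v_i=Z_i^*v_l\quad\text{for all } i,l,
\]
where $*$ denotes the adjoint. They give
\begin{equation}\label{e:bochner}
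0=\Big\|\sum_iZ_iv_i\Big\|^2=\sum_{i,l}\big\langle[Z_l^*,Z_i]v_i,v_l\big\rangle+\sum_{i,l}\|Z_l^*v_i\|^2.
\end{equation}
Let $E^q_{ab}$ act on the $q$th tensor factor by sending $u_b$ to $u_a$ and the other basis vectors to $0$. Then $Z_i=\sum_qE^q_{i0}$ and $[Z_l^*,Z_i]=\sum_q(\delta_{il}E^q_{00}-E^q_{il})$. We have
\begin{align*}
\sum_{q,i}\langle E^q_{00}v_i,v_i\rangle&=(c-s)\|v\|^2,\\
\sum_{q,i,l}\langle E^q_{il}v_i,v_l\rangle&=\sum_{q,i,l}\langle E^q_{0l}v_i,E^q_{0i}v_l\rangle\le\sum_{q,i,l}\|E^q_{0l}v_i\|^2=s\|v\|^2,
\end{align*}
by the Cauchy--Schwarz inequality. Now \eqref{e:bochner} yields $0\ge(c-2s)\|v\|^2$, so $v=0$.
\end{proof}

\begin{proposition}\label{p:mixed}
In Setting \ref{s:1}, assume that $\bsf$ is general. If $c$ and $m$ are positive integers with $cm\le n$ and $r\le\binom m{d_1}$, then $\sigma(\bsf)\ge c+2$. In particular, {\rm (B.3)} holds.
\end{proposition}

\begin{proof}
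Set $B=\kk[y_1,\dots,y_m]$. Choose $r$ distinct sets of $d_1$ variables, and let $h_i$ be a monomial of degree $d_i$ whose support is the $i$th set. None of these monomials divides another. Let $Z_i$ act on $B$ as multiplication by $h_i$. Then $Z_i$ acts on the polynomial ring $B^{\otimes c}$ as multiplication by a form $g_i$ of degree $d_i$. Since $cm\le n$, we can regard $Q$ as a polynomial ring over $B^{\otimes c}$. Hence $\sigma(\bsg)$ is the initial degree of $\HH_1(Z_1,\dots,Z_r;B^{\otimes c})$.

Let $B'$ be the span of all monomials other than $1,h_1,\dots,h_r$. This is an $A$-submodule of $B$, and $B/B'\cong U$. Filtering $B'$ by degree, we obtain a filtration of $B$ with one factor $U$ and all other factors of the form $\kk(-j)$ with $j\ge1$. Thus $B^{\otimes c}$ has a filtration, finite in each degree, with factors
\[
U^{\otimes c'}(-j),\qquad\text{where } 0\le c'\le c\text{ and } j\ge c-c'.
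\]
By Lemma \ref{l:U}, the first Koszul homology of each factor vanishes in degrees less than $c+2$. The same is then true for $B^{\otimes c}$, and Lemma \ref{l:sigma} gives $\sigma(\bsf)\ge\sigma(\bsg)\ge c+2$. For (B.3), take $c=2d-2$.
\end{proof}

\section{Appendix}

In this section we derive the consequences of $(\mathrm G_p)$ used in Theorem \ref{t:general}. The arguments follow Golod's construction and its extensions by Gulliksen \cite{Gu72,Gu74}, Levin and Avramov; see \cite{Av94}. We include them because $f_1,\dots,f_p$ need not be a regular sequence and $p$ may be less than $r$.

We keep Setting \ref{s:1} and write $Y=Y^{[p]}$. For a homologically graded vector space $V$, let $V^\vee$ be its graded dual and set $V(t)=\sum_i\dim_\kk V_i\,t^i$. The derivatives $\theta_i$ with respect to $S_i$, for $1\le i\le p$, are commuting $R$-linear chain maps $Y\to Y$ of degree $-2$. They make $\HH(M\otimes_RY)$ a module over $\cS=\kk[\theta_1,\dots,\theta_p]$ for each $R$-module $M$.

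\begin{lemma}\label{l:fg}
Let $M$ be a finitely generated $R$-module and $V$ a graded $\cS$-submodule of $\HH(M\otimes_RY)$. Then $V^\vee$ is a finitely generated $\cS$-module, and $(1-t^2)^pV(t)\in\BZ[t]$.
\end{lemma}

\begin{proof}
Set $H=\HH(M\otimes_RY)$. It is annihilated by $\m$, so it is finite-dimensional in each degree. As $V^\vee$ is a quotient of $H^\vee$, it suffices to show that $H^\vee$ is finitely generated. This is clear for $p=0$. For $p>0$, the exact sequence
\[
0\to Y^{[p-1]}\to Y\xrightarrow{\ \theta_p\ }Y\to0
\]
of complexes of free $R$-modules shows that $H^\vee/\theta_pH^\vee$ embeds in $\HH(M\otimes_RY^{[p-1]})^\vee$. The latter is finitely generated over $\kk[\theta_1,\dots,\theta_{p-1}]$ by induction. The graded Nakayama lemma finishes the proof.
\end{proof}

\begin{proposition}\label{p:appendix}
Assume that $\bsf$ satisfies $(\mathrm G_p)$, and set
\[
b(t)=(1-t^2)^p\Big(1-\sum_{i\ge1}\dim_\kk\HH_i(Y)\,t^{i+1}\Big).
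\]
\begin{enumerate}[\quad$(1)$]
\item The series $b(t)$ is a polynomial, and $\Po^R_\kk(t)=(1+t)^n/b(t)$.
\item For every finitely generated $R$-module $M$ one has $b(t)\Po^R_M(t)\in\BZ[t]$.
\item The algebra $\Ext_R(\kk,\kk)$ is finitely generated.
\end{enumerate}
\end{proposition}

\begin{proof}
(1): The first assertion follows from Lemma \ref{l:fg} with $M=R$. Let $z_\lambda$ be cycles as in Definition \ref{d:G}, and let $W$ be a vector space with basis elements $w_\lambda$ of degree $|z_\lambda|+1\ge2$. Extend the differential of $Y$ to $X=\bigoplus_{q\ge0}Y\otimes_\kk W^{\otimes q}$ by
\[
\dd(y\otimes w_\lambda\otimes w)=\dd y\otimes w_\lambda\otimes w+(-1)^{|y|}yz_\lambda\otimes w\qquad\text{for } w\in W^{\otimes(q-1)}.
\]
Since $z_\lambda z_\mu=0$, we have $\dd^2=0$. Since $z_\lambda\in\m Y$, we have $\dd X\subseteq\m X$. Detaching the last tensor factor gives an exact sequence of complexes of free $R$-modules
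\begin{equation}\label{e:ses}
0\to Y\to X\to X\otimes_\kk W\to0,
\end{equation}
whose connecting map sends $[1]\otimes w_\lambda$ to $[z_\lambda]$.

We have $\HH_0(X)=\kk$. Let $i\ge1$ and assume $\HH_j(X)=0$ for $0<j<i$. As $W$ lies in degrees at least $2$, the long exact sequence of \eqref{e:ses} contains
\[
W_{i+1}\to\HH_i(Y)\to\HH_i(X)\to W_i\to\HH_{i-1}(Y).
\]
The first map is surjective and the last is injective, so $\HH_i(X)=0$. Hence $X$ is the minimal free resolution of $\kk$, and
\[
\Po^R_\kk(t)=\frac{(1+t)^n}{(1-t^2)^p(1-W(t))}=\frac{(1+t)^n}{b(t)}.
\]

(2): Each $\theta_i$ extends to an $R$-linear chain map $\widetilde\theta_i\colon X\to X$ of degree $-2$. To see this, proceed by induction on degree along a basis of the complement $\bigoplus_{q\ge1}Y\otimes W^{\otimes q}$. For a basis element $\xi$, the element $\widetilde\theta_i(\dd\xi)$ is a cycle in $\m X$. It is thus a boundary, and we let $\widetilde\theta_i(\xi)$ be a preimage.

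Set $H=\HH(M\otimes_RY)$, and let $V$ be the kernel of $H\to\HH(M\otimes_RX)=\Tor^R(M,\kk)$. The existence of the maps $\widetilde\theta_i$ shows that $V$ is an $\cS$-submodule of $H$. Tensoring \eqref{e:ses} with $M$ and counting dimensions in the long exact sequence, we find
\[
(1-W(t))\Po^R_M(t)=H(t)-(1+t)V(t).
\]
Now multiply by $(1-t^2)^p$ and apply Lemma \ref{l:fg}.

(3): Set $E=\Ext_R(\kk,\kk)=\Hom_R(X,\kk)$, and let $E_+$ be its part of positive degree. Up to sign, Yoneda products are given by composition with chain maps $X\to X$. We need to show that $E_+^2$ contains all elements of $E$ of large degree.

Let $\omega_\lambda\colon X\to X\otimes W\to X$ be the chain map that takes the coefficient of $w_\lambda$. The kernel of the restriction $E\to\Hom_R(Y,\kk)$ is $F=\bigoplus_\lambda E\circ\omega_\lambda$, and it is stable under composition with each $\widetilde\theta_i$. Taking the induced map on $\HH(X\otimes W)=W$ defines a surjection $F\to W^\vee$, with kernel $\bigoplus_\lambda E_+\circ\omega_\lambda\subseteq E_+^2$. The connecting map of \eqref{e:ses} identifies $W$ with a shift of $\HH_{\ge1}(Y)$, which is the $\cS$-module $V$ of part (2) for $M=R$. By naturality, composition with $\widetilde\theta_i$ on $F$ corresponds to the action of $\theta_i$ on $W^\vee$. Since $W^\vee$ is finitely generated over $\cS$ by Lemma \ref{l:fg}, all elements of $F$ of large degree lie in $E_+^2$.

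Finally, $E/F=\Hom_R(Y,\kk)$ is generated over $\cS$ in degrees at most $n$. So every element of $E$ of large degree lies in $F+\sum_iE_+\circ\widetilde\theta_i$, and hence in $E_+^2$.
\end{proof}

\end{document}
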